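\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Classification of stable positive standing waves for NLS equations with point interactions on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonlinear Schr\"odinger equation on a star graph, with an arbitrary focusing power or with the logarithmic nonlinearity. We decide the orbital stability of every standing wave for the $\delta$-interaction, and of every positive standing wave for the attractive $\delta'$-interaction. No value of the parameters is excluded: bifurcation points and turning points are covered. In all cases a wave is stable exactly when it is a strict local minimizer of the energy at fixed mass. The proofs require neither a twice differentiable energy nor a smooth flow.
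\end{abstract}

\section{Introduction}

Nonlinear Schr\"odinger (NLS) equations on metric graphs describe waves in thin branched structures, such as optical junctions and traps for condensates. The basic example is the star graph $\G$, formed by $N\ge2$ half-lines with a common vertex. On it we study
\begin{equation}\label{NLS}
i\partial_tu-Hu+f(|u|)u=0,\qquad f(\rho)=\rho^{p-1}\ \ (p>1)\quad\text{or}\quad f(\rho)=\log\rho^2 .
\end{equation}
Here $u=(u_j)_{j=1}^N$, and $H=-\partial_x^2$ carries one of the vertex conditions
\begin{align*}
(\delta)&\qquad u_1(0)=\dots=u_N(0),\quad \textstyle\sum_ju_j'(0)=\alpha u_1(0),\qquad\alpha\in\R,\\
(\delta')&\qquad u_1'(0)=\dots=u_N'(0),\quad \textstyle\sum_ju_j(0)=\lambda u_1'(0),\qquad\lambda<0 .
\end{align*}
A standing wave is a nonzero solution $e^{i\omega t}\Phi(x)$. On each edge a positive profile $\Phi$ is a piece of a soliton. The piece is called a \emph{bump}, a \emph{half-soliton} or a \emph{tail} according as the centre of the soliton lies inside the edge, at the vertex, or outside the edge.

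Angulo Pava and Goloshchapova \cite[Theorems 1.1--1.4]{AG} studied the symmetric profiles of these four models. Their instability results require restrictions on $p$ and $\omega$, or an even $N$. For the logarithm they obtain only spectral instability, and they leave out the threshold values of the parameters. We replace all four theorems by necessary and sufficient conditions, and we include the non-symmetric profiles. Stability is understood in the energy space (Definition \ref{def}).

\begin{theorem}\label{main_delta}
Consider the $\delta$-interaction with any $\alpha\in\R$. A standing wave is orbitally stable if and only if $\alpha<0$, its profile has $N$ tails, and one of the following holds:
\begin{itemize}
\item[$(i)$] the nonlinearity is logarithmic, or $1<p\le5$;
\item[$(ii)$] $p>5$ and $\omega<\omega_1$, where $\omega_1$ is the frequency at which the mass of the $N$-tail profile is maximal.
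\end{itemize}
\end{theorem}

For powers, most of Theorem \ref{main_delta} is known. The stable range is due to Adami, Cacciapuoti, Finco and Noja \cite{ACFN1,ACFN2}. For $\alpha\ne0$, Kairzhan \cite{Kai} obtained the instability of all profiles with bumps (see also \cite{AG2}). The case $\omega=\omega_1$ is of the type treated by Ohta \cite{Oh}. For $\alpha=0$, Kairzhan and Pelinovsky proved nonlinear instability of half-solitons for $2\le p<5$ \cite{KP1}, and spectral instability of shifted states \cite{KP2}. For the logarithm, stability is studied in \cite{Ard1,AG} and spectral instability in \cite{AG,Gol1}. The main new points are nonlinear instability for the logarithm and for half-solitons with $1<p<2$.

For the $\delta'$-interaction put
\[
\omega_c=\frac{N^2}{\lambda^2}\,\frac{p+1}{p-1},\qquad p_*=2m_*+1,
\]
where $m_*$ is the only positive zero of
\begin{equation}\label{Gamma}
\Gamma(m)=2m(5-2m)-(m-2)(4m+5)\int_0^1\Big(1+\frac{1-v^m}{m}\Big)^{-1/2}dv .
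\end{equation}
We shall prove that $16/3<p_*<11/2$. Numerically, $p_*\approx5.42$.

\begin{theorem}\label{main_sym}
Consider the $\delta'$-interaction, and let $\Phi$ be the symmetric $N$-tail profile.
\begin{itemize}
\item[$(i)$] Let $p>1$. The wave is orbitally stable for $N^2/\lambda^2<\omega<\omega_c$ and orbitally unstable for $\omega>\omega_c$. For $\omega=\omega_c$ it is orbitally stable if and only if $N=2$ and $p\le p_*$.
\item[$(ii)$] Let the nonlinearity be logarithmic and $\omega\in\R$. The wave is orbitally stable for $-N<\lambda<0$ and orbitally unstable for $\lambda<-N$. For $\lambda=-N$ it is orbitally stable if and only if $N=2$.
\end{itemize}
\end{theorem}

A non-symmetric positive profile for the $\delta'$-interaction takes two values at the vertex. We say that it has \emph{type $k$} if the larger value is taken on $k$ edges. Up to permutations, the profiles of type $1$ form an explicit curve $\Theta_r$, $r>0$ (Subsection \ref{profiles}). For powers, $\lambda$ is fixed and $\omega=\omega(r)$ along this curve. For the logarithm, $\omega$ is arbitrary and $\lambda=\lambda(r)$.

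\begin{theorem}\label{main_asym}
For the non-symmetric positive profiles of the $\delta'$-interaction the following holds.
\begin{itemize}
\item[$(i)$] Every wave of type $k\ge2$ is orbitally unstable.
\item[$(ii)$] Let $1<p\le5$, or let the nonlinearity be logarithmic. There is $r_N\ge0$ such that the wave with profile $\Theta_r$ is orbitally stable if and only if $r>r_N$. One has $r_2=0$. For $N\ge3$, $r_N$ is the only critical point in $(0,\infty)$ of $\|\Theta_r\|^2$ for powers, and of $\lambda(r)$ for the logarithm.
\item[$(iii)$] Let $p>5$. The wave with profile $\Theta_r$ is orbitally stable if and only if $\omega'(r)>0$ and the mass is strictly increasing along the curve in a neighbourhood of $r$.
\end{itemize}
\end{theorem}

The case $N=2$ is the $\delta'$-interaction on the line. For powers it was studied on both sides of $\omega_c$ by Adami and Noja \cite{AN}; see \cite{ANV} for a variational treatment with $p<5$. A critical exponent between $5$ and $6$ already appears in \cite{AN}, for the waves of type $1$ near the bifurcation. The logarithmic ground states on the line were found by Ardila \cite{Ard2}, and we take from there the case $N=2$, $\lambda=-2$ of Theorem \ref{main_sym}$(ii)$. For general $N$ and powers, Goloshchapova \cite{Gol2} constructed non-symmetric profiles and studied the ground state. She also proved spectral instability of critical points, and deduced orbital instability when $p>2$.

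To our knowledge the following parts of Theorems \ref{main_sym} and \ref{main_asym} are new: the behaviour at the bifurcation point for $N\ge3$, and for $N=2$, $p\ge5$; the removal of the conditions ``$N$ even'' and ``$p>2$''; nonlinear instability for the logarithm; and the exact stability range on the curve $\Theta_r$ for $N\ge3$.

One principle lies behind the three lists.

\begin{theorem}\label{main_min}
A wave covered by Theorems \ref{main_delta}--\ref{main_asym} is orbitally stable if and only if its profile is a strict local minimizer, modulo phase, of the energy at fixed mass. Otherwise there are data converging to $\Phi$ in the energy space whose solutions leave a fixed $L^2$-neighbourhood of the orbit of $\Phi$.
\end{theorem}

Section 2 describes the models and their profiles. Section 3 contains two stability criteria, one of them for a degenerate second variation. They are applied in Section 4. For the logarithm, \cite{AG} states stability in a weighted space. In Section 5 we show that stability in the weighted norm always fails, which is why we use the energy space.

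\smallskip
\noindent\textbf{Notation.}
The spaces $L^2$ and $H^1$ on $\G$ are direct sums over the edges. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2$, and $\perp$ refers to this product. We set $W^1=\{v\in H^1:xv\in L^2\}$, with norm $\|v\|_{H^1}+\|xv\|$, and $\chi(v)=\sum_jv_j(0)$. The real and imaginary parts of $w$ are $w_R$ and $w_I$. The number of negative eigenvalues of $A$ is $n(A)$. For powers we put $m=(p-1)/2$, and $m=0$ stands for the logarithm. For $m=0$ we read $1/m=\infty$ and $(1-my)^{1/m}=e^{-y}$.

\section{Preliminaries}

\subsection{The energy space and the Cauchy problem}

For $(\delta)$ the form of $H$ is $\mathfrak h(v)=\|v'\|^2+\alpha|v_1(0)|^2$, on the space $Y$ of functions in $H^1$ that are continuous at the vertex. For $(\delta')$ it is $\mathfrak h(v)=\|v'\|^2+\lambda^{-1}|\chi(v)|^2$ on $Y=H^1$. Put $F(z)=f(|z|)z$, $G(\rho)=\int_0^\rho F$, and
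\[
E(v)=\tfrac12\mathfrak h(v)-\int_\G G(|v|),\qquad S_\omega(v)=E(v)+\tfrac\omega2\|v\|^2 .
\]
The energy space is $X=Y$ for powers. For the logarithm it is $X=\{v\in Y:|v|^2\log|v|^2\in L^1\}$, with the Orlicz--Sobolev norm of Cazenave \cite{Caz}. We use the following known facts.
\begin{itemize}
\item[(A)] For $u_0\in X$ there is a unique maximal solution $u\in C(I,X)\cap C^1(I,X')$ of \eqref{NLS}. It conserves $E$ and $\|u\|$, and it exists as long as its $H^1$ norm stays bounded \cite{ACFN1,AG,Ard1}.
\item[(B)] The embedding $W^1\cap Y\subset X$ is continuous, and $E\in C^1(X)$. If $v_n,v\in X$, $v_n\to v$ in $H^1$ and $E(v_n)\to E(v)$, then $v_n\to v$ in $X$ \cite{Caz,Ard1,AG}.
\end{itemize}
For the logarithm, the last assertion holds because its hypotheses give convergence of the Orlicz modulars. Together with almost everywhere convergence, this implies convergence in norm.

\begin{definition}\label{def}
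The wave $e^{i\omega t}\Phi$ is orbitally stable if for each $\eps>0$ all solutions starting close enough to $\Phi$ in $X$ are global and satisfy $\inf_\theta\|u(t)-e^{i\theta}\Phi\|_X<\eps$ for all $t$. Otherwise it is orbitally unstable.

Let $d(u)=\inf_\theta\|u-e^{i\theta}\Phi\|_{H^1}$. The profile $\Phi$ is a strict local minimizer if $E(u)>E(\Phi)$ for all $u\in X$ with $\|u\|=\|\Phi\|$ and $d(u)>0$ small.
\end{definition}

We say that $\Phi$ has \emph{property} (S) if it is a strict local minimizer and the wave is orbitally stable. It has \emph{property} (U) if it is not a strict local minimizer and the last assertion of Theorem \ref{main_min} holds. We shall establish (S) or (U) for every profile, so Theorem \ref{main_min} needs no separate proof.

\subsection{Review of the standing waves}\label{profiles}

The soliton on the line is
\[
\varphi(x)=\big[(m+1)\omega\sech^2(m\sqrt\omega\,x)\big]^{\frac1{2m}}\quad(m,\omega>0),\qquad
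\varphi(x)=e^{(\omega+1-x^2)/2}\quad(m=0).
\]
The function $T=-\varphi'/\varphi$ equals $\sqrt\omega\tanh(m\sqrt\omega\,x)$ or $x$. It is odd, and $T'>0$. Up to a phase, each nonzero component of a profile is $\Phi_j=\varphi(\cdot+x_j)$ \cite{ACFN1,Ard1}.

For $(\delta)$, continuity forces a common phase, so we may take $\Phi>0$. The vertex condition becomes
\begin{equation}\label{delta_prof}
|x_1|=\dots=|x_N|=:a,\qquad\textstyle\sum_jT(x_j)=-\alpha .
\end{equation}

We parametrize a tail ($x_j>0$) by the number $y_j\in(-1,1/m)$ defined by $T(x_j)^2=T_*^2(1+y_j)$. Here $T_*=\sqrt{m\omega/(1+m)}$ for $m>0$, and $T_*=1$ for $m=0$. Set
\[
h(y)=(1+y)(1-my)^{1/m},\qquad J(y)=\int_y^{1/m}\frac{(1-m\tau)^{1/m-1}}{\sqrt{1+\tau}}\,d\tau .
\]
Direct substitution gives, with positive constants $c_{m,\omega}$ and $c_m$,
\begin{gather}
\mu_j:=-\frac{\varphi''(x_j)}{\varphi'(x_j)}=(1+m)T(x_j)\frac{y_j}{1+y_j},\qquad\varphi'(x_j)^2=c_{m,\omega}h(y_j),\label{mu}\\
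\|\Phi_j\|^2=c_m\,\omega^{\frac1m-\frac12}J(y_j)\qquad(m>0).\label{mass}
\end{gather}
The change of variable $v=(1-m\tau)^{1/m}$ shows that $J(0)$ is the integral in \eqref{Gamma}. In particular, $\sqrt{m/(m+1)}<J(0)<1$.

For a positive profile of $(\delta')$, the common derivative at the vertex is negative. Thus all components are tails, and $\sum_j1/T(x_j)=|\lambda|$. The vertex condition is therefore equivalent to
\begin{equation}\label{prime_prof}
h(y_1)=\dots=h(y_N),\qquad\kappa:=\textstyle\sum_j(1+y_j)^{-1/2}=|\lambda|T_* .
\end{equation}
The last equation reads $\omega=\omega_c\kappa^2/N^2$ for powers, and $\lambda=-\kappa$ for the logarithm.

The function $h$ increases from $0$ to $1$ on $(-1,0]$ and decreases to $0$ on $[0,1/m)$. For $r>0$ let $y_-(r)<0<y_+(r)$ be the two roots of
\begin{equation}\label{r}
h(y)=e^{-(1+m)r/2}.
\end{equation}
A profile of type $k$ has $y_j=y_-(r)$ on $k$ edges and $y_j=y_+(r)$ on the others. The profile $\Theta_r$ is given by $y_1=y_-(r)$ and $y_2=\dots=y_N=y_+(r)$. For the symmetric profile all $y_j$ equal one number $y$. It has the sign of $\omega_c-\omega$ for powers, and of $\lambda+N$ for the logarithm.

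\begin{lemma}\label{slope}
Let $M(\omega)$ be the mass $\|\Phi\|^2$ of the symmetric $N$-tail profile, for either interaction. Then $M'>0$ if $m\le2$ or $y\ge0$. If $m>2$, then $M'$ has exactly one zero, where it changes from positive to negative.
\end{lemma}

\begin{proof}
For $m=0$, $M$ is proportional to $e^\omega$. Let $m>0$. Since $T(x_j)$ does not depend on $\omega$, the number $1+y$ is proportional to $1/\omega$. By \eqref{mass}, $M'$ has the sign of
\[
\tfrac{2-m}{2m}J(y)+(1+y)^{1/2}(1-my)^{1/m-1}.
\]
This is positive for $m\le2$. For $m>2$ it is strictly increasing in $y$ and negative at $y=-1$. It is positive at $y=0$ because $J(0)<1$.
\end{proof}

The lemma collects facts from \cite{ACFN1,AN,AG}. It includes the inequality $\omega^*>\omega_c$ for the zero $\omega^*$ of $M'$, which was conjectured in \cite{AG}. That inequality also follows by scaling from \cite[Proposition 6.5]{AN}.

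\section{Stability criteria for positive profiles}

Throughout this section, $\Phi$ is a positive profile with frequency $\omega$ for any of the four models.

\subsection{The second variation and a lower bound for the energy}

On the space $\D$ of real $v\in Y$ with $\int|f(\Phi)|v^2<\infty$, define
\[
\ell_1(v)=\mathfrak h(v)+\int(\omega-F'(\Phi))v^2,\qquad\ell_2(v)=\mathfrak h(v)+\int(\omega-f(\Phi))v^2 .
\]
The associated self-adjoint operators $L_1,L_2$ have domain $\{v\in\dom H:f(\Phi)v\in L^2\}$. For powers their essential spectrum is $[\omega,\infty)$. For the logarithm they are harmonic oscillators and have discrete spectrum. The difference $L_2-L_1$ is multiplication by a bounded positive function, and $L_2\Phi=0$. Hence $\ell_1(\Phi)<0$.

If $-\phi''+U\phi=0$ on $[0,\infty)$ and $\phi$ has no zeros, integration by parts gives
\begin{equation}\label{jacobi}
\int_0^\infty(v'^2+Uv^2)=\int_0^\infty\Big(v'-\frac{\phi'}{\phi}v\Big)^2-\frac{\phi'(0)}{\phi(0)}v(0)^2
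\end{equation}
for $v$ with bounded support. We use this with $\phi=\Phi_j$ for $\ell_2$, and with $\phi=\Phi_j'$ for $\ell_1$ on a tail. In both cases it extends to $\D$ by density.

\begin{lemma}\label{algebra}
\begin{itemize}
\item[$(i)$] $L_2\ge0$ and $\ker L_2=\R\Phi$.
\item[$(ii)$] If $n(L_1)\ge2$, or if $\ker L_1\not\perp\Phi$, then $\ell_1$ takes negative values on $\Phi^\perp$.
\item[$(iii)$] Let $n(L_1)=1$ and $L_1\phi=-\Phi$. If $(\phi,\Phi)<0$, then $\ell_1$ takes negative values on $\Phi^\perp$. Otherwise $\ell_1\ge0$ on $\Phi^\perp$. Its null space there is $\ker L_1$ if $(\phi,\Phi)>0$, and $\ker L_1\oplus\R\phi$ if $(\phi,\Phi)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Apply \eqref{jacobi} with $\phi=\Phi_j$. For $(\delta)$ the boundary terms cancel. For $(\delta')$ they add up to $\sum T(x_j)v_j(0)^2-|\lambda|^{-1}\chi(v)^2$. By the Cauchy--Schwarz inequality this is nonnegative. It vanishes only if $(v_j(0))$ is proportional to $(1/T(x_j))$, that is, to $(\Phi_j(0))$.

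$(ii)$ The first case is clear. In the second, choose $\psi\in\ker L_1$ with $\Phi-\psi\perp\Phi$. Then $\ell_1(\Phi-\psi)=\ell_1(\Phi)<0$.

$(iii)$ The space $\Phi^\perp$ is the $\ell_1$-orthogonal complement of $\phi$, and $\ell_1(\phi)=-(\phi,\Phi)$. This gives the first claim. Now let $\ell_1(\phi)\le0$, and suppose that $v\perp\Phi$ and $\ell_1(v)<0$. Then $\ell_1\ge0$ on the $\ell_1$-orthogonal complement of $v$, which contains $\phi$. So $\phi$ is $\ell_1$-orthogonal both to this complement and to $v$, which contradicts $L_1\phi\ne0$. Finally, the null vectors in $\Phi^\perp$ are those with $L_1v\in\R\Phi$, and $\ker L_1\perp\Phi$.
\end{proof}

The next lemma replaces the Taylor expansion of $E$, which is not available for the logarithm.

\begin{lemma}\label{lower}
Let $\zeta_1,\dots,\zeta_n\in L^2$ be real, $n\ge0$. Assume that $\ell_1(v)>0$ for all nonzero $v\in\D$ orthogonal to $\Phi,\zeta_1,\dots,\zeta_n$. Let $\Theta,w\in X$ satisfy
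\[
\Theta>0,\qquad F(\Theta)\in L^2,\qquad\|\Theta+w\|=\|\Theta\|,\qquad w_I\perp\Phi .
\]
If $\|\Theta-\Phi\|_{H^1}+\|w\|_{H^1}+|\tilde\omega-\omega|$ is small, then, with fixed $c,C>0$,
\[
E(\Theta+w)-E(\Theta)\ge\langle S'_{\tilde\omega}(\Theta),w_R\rangle+c\|w\|_{H^1}^2-C\textstyle\sum_j(w_R,\zeta_j)^2 .
\]
\end{lemma}

\begin{proof}
For $K>|\omega|$ define $\ell_1^K,\ell_2^K$ on $Y$ by replacing $-F'(\Phi)$ and $-f(\Phi)$ by their minima with $K$. The potentials are now bounded and have positive limits at infinity. So each $\ell_i^K$ is the square of an equivalent $H^1$ norm plus a weakly continuous form. We claim that, for large $K$,
\begin{equation}\label{coer}
\ell_1^K(v)+K(v,\Phi)^2+K\textstyle\sum_j(v,\zeta_j)^2\ge K^{-1}\|v\|_{H^1}^2 .
\end{equation}
Otherwise there are $K_i\to\infty$ and unit vectors $v_i\rightharpoonup v$ in $H^1$ that violate \eqref{coer}. Then $v$ is orthogonal to $\Phi$ and to the $\zeta_j$, and $\ell_1^K(v)\le\limsup_i\ell_1^K(v_i)\le0$ for each fixed $K$. Monotone convergence gives $v\in\D$ and $\ell_1(v)\le0$, so $v=0$. But then $\liminf_i\ell_1^K(v_i)>0$, a contradiction. In the same way, $\ell_2^K(v)\ge K^{-1}\|v\|^2_{H^1}$ for $v\perp\Phi$ and large $K$. Fix such a $K$.

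The Hessian of $z\mapsto-G(|z|)$ on $\R^2\setminus\{0\}$ has radial eigenvalue $-F'(|z|)$ and angular eigenvalue $-f(|z|)$. Replacing them by their minima with $K$ gives a smaller matrix field, which extends continuously to $z=0$. The gradient of $G(|z|)$ is absolutely continuous along segments, so Taylor's formula with integral remainder applies pointwise. By uniform continuity of the truncated field on bounded sets, and since $H^1\subset L^\infty$,
\[
S_{\tilde\omega}(\Theta+w)-S_{\tilde\omega}(\Theta)\ge\langle S'_{\tilde\omega}(\Theta),w_R\rangle+\tfrac12\ell_1^K(w_R)+\tfrac12\ell_2^K(w_I)-o(1)\|w\|^2 .
\]
The masses are equal. So the left side is the difference of the energies, and $(w_R,\Phi)=(w_R,\Phi-\Theta)-\frac12\|w\|^2=o(1)\|w\|$. Now apply \eqref{coer}.
\end{proof}

\begin{lemma}\label{lyap}
Suppose that $E(u)-E(\Phi)\ge c\,d(u)^q$, with $c,q>0$, whenever $u\in X$, $\|u\|=\|\Phi\|$ and $d(u)$ is small. Then {\rm(S)} holds.
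\end{lemma}

\begin{proof}
Let $u_n(0)\to\Phi$ in $X$, and suppose that $d(u_n(t_n))=\eps$ for a small fixed $\eps>0$. Put $v_n=c_nu_n(t_n)$ with $c_n=\|\Phi\|/\|u_n\|\to1$. Then $d(v_n)\to\eps$ and $E(v_n)\to E(\Phi)$. For the logarithm the latter follows from $E(cv)=c^2E(v)-c^2(\log c)\|v\|^2$. This contradicts the hypothesis. Hence $u_n$ is global for large $n$, and $\sup_td(u_n(t))\to0$. By (B) the same holds in the norm of $X$.
\end{proof}

\subsection{A definite or indefinite second variation}

For $\Theta>0$ and $w\in\mathbb C$ in bounded sets, put
\[
\NN=F(\Theta+w)-F(\Theta)-F'(\Theta)w_R-if(\Theta)w_I .
\]
Then
\begin{equation}\label{rem}
|\NN|\le C_\nu\Theta^{-\nu}|w|^{1+\nu}\quad(0<\nu\le1),\qquad|\NN|\le C(1+|f(\Theta)|)|w| .
\end{equation}
Indeed, for $|w|\le\Theta/2$ Taylor's formula gives $|\NN|\le C|w|^2/\Theta$. For $|w|>\Theta/2$ we have $|\NN|\le C|w|$ for powers. For the logarithm, $\NN=(\Theta+w)\log|1+w/\Theta|^2-2w_R$ is $O(|w|\log(2+|w|/\Theta))$.

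Part $(ii)$ of the next theorem combines the eigenvalue problem used by Grillakis \cite{Gr} with a classical Lyapunov--Chetaev function. For powers on $\R^n$, the passage from linear to nonlinear instability is due to Georgiev and Ohta \cite{GO}. Ardila \cite{Ard3} recently gave a related argument, also with data of the same mass and lower energy, for an inhomogeneous logarithmic equation. Here the Morse index and the kernel are arbitrary.

\begin{theorem}\label{nondeg}
\begin{itemize}
\item[$(i)$] If $\ell_1>0$ on $\Phi^\perp\setminus\{0\}$, then {\rm(S)} holds.
\item[$(ii)$] If $\ell_1$ takes a negative value on $\Phi^\perp$, then {\rm(U)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
For small $d(u)$ put $\theta=\arg(u,\Phi)$ and $u=e^{i\theta}(\Phi+w)$. Then $w_I\perp\Phi$, the norm $\|w\|_{H^1}$ is comparable to $d(u)$, and $\|w\|$ is the $L^2$ distance from $u$ to the orbit. So $(i)$ follows from Lemmas \ref{lower} and \ref{lyap}. We prove $(ii)$ in three steps.

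\emph{Step 1: coordinates.} Let $B=L_2|_{\Phi^\perp}$, so that $B\ge c>0$. Let $\mathcal K$ be the completion of $\Phi^\perp$ for $\|v\|_{\mathcal K}^2=(B^{-1}v,v)$. We have $\|v\|^2\le\|v\|_{\mathcal K}\,\ell_2(v)^{1/2}$ and $|\ell_1(v)-\ell_2(v)|\le C\|v\|^2$. Hence $\ell_1$, with domain $\D\cap\Phi^\perp$, is a closed semibounded form in $\mathcal K$. On a subspace of finite codimension, $\ell_1(v)\ge c\|v\|^2\ge c'\|v\|_{\mathcal K}^2$. By the min-max principle, the nonpositive spectrum of this form consists of finitely many eigenvalues $\nu_1\le\dots\le\nu_n\le0$. By hypothesis $\nu_1<0$.

Take $\mathcal K$-orthonormal eigenvectors $\phi_j$ and put $\eta_j=B^{-1}\phi_j$. These functions belong to $\dom L_1\cap\Phi^\perp$, and
\[
L_2\eta_j=\phi_j,\qquad L_1\phi_j-\nu_j\eta_j\in\R\Phi,\qquad(\phi_i,\eta_j)=\delta_{ij}.
\]
Moreover, $\ell_1(v)>0$ for nonzero $v$ orthogonal to $\Phi,\eta_1,\dots,\eta_n$. Set $a_j=(w_R,\eta_j)$ and $b_j=(w_I,\phi_j)$. If $\|u\|=\|\Phi\|$, $E(u)\le E(\Phi)$ and $d(u)$ is small, Lemma \ref{lower} gives
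\begin{equation}\label{slave}
\|w\|_{H^1}\le C|a|\le C'\|w\| .
\end{equation}

\emph{Step 2: the Chetaev function.} Consider a solution with these properties. With $\vartheta=\dot\theta-\omega$ and $\Theta=\Phi$ we have, in the weak sense,
\[
\dot w_R=L_2w_I-\NN_I+\vartheta w_I,\qquad-\dot w_I=L_1w_R-\NN_R+\vartheta(\Phi+w_R).
\]
For fixed $\zeta\in\dom L_1$, \eqref{rem} and dominated convergence give
\[
\int|\NN\zeta|\le C\|w\|\,\big\|\zeta\min\{\|w\|_\infty/\Phi,\ 1+|f(\Phi)|\}\big\|=o(\|w\|)\qquad\text{as }\|w\|_{H^1}\to0 .
\]
Testing the second equation with $\Phi$ gives $\vartheta=O(\|w\|)$. Also $(w_R,\Phi)=-\frac12\|w\|^2$. Testing with $\eta_j$ and $\phi_j$, and using \eqref{slave}, we get
\[
\dot a_j=b_j+o(|a|),\qquad\dot b_j=-\nu_ja_j+o(|a|).
\]
Fix $\gamma>0$ with $\gamma^2<|\nu_j|$ for all negative $\nu_j$, and let
\[
\Lambda=\sum_{\nu_j<0}a_jb_j-\sum_{\nu_j=0}(\gamma^2a_j^2+b_j^2).
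\]
Then
\[
\dot\Lambda-2\gamma\Lambda=\sum_{\nu_j<0}\big(b_j^2-2\gamma a_jb_j+|\nu_j|a_j^2\big)+2\gamma\sum_{\nu_j=0}\big(b_j^2-\gamma a_jb_j+\gamma^2a_j^2\big)+o(|a|^2+|b|^2).
\]
The quadratic form on the right is positive definite. So there is $\eps_0>0$ such that $\dot\Lambda\ge2\gamma\Lambda$ while $\|w\|_{H^1}\le\eps_0$. If $\Lambda(0)>0$, the solution must reach $\|w\|_{H^1}=\eps_0$. At that time $\|w\|\ge\eps_0/C'$ by \eqref{slave}.

\emph{Step 3: the data.} The function $\zeta=\phi_1+i\gamma\eta_1$ satisfies $\ell_1(\zeta_R)+\ell_2(\zeta_I)=\nu_1+\gamma^2<0$ and $\Lambda(\zeta)=\gamma>0$. By density we may replace it by a function $\zeta\in Y\cap\Phi^\perp$ with bounded support for which both strict inequalities still hold. Let $u_0=c_\eps(\Phi+\eps\zeta)$ have the mass of $\Phi$, so that $c_\eps=1+O(\eps^2)$. The map $(c,\eps)\mapsto S_\omega(c(\Phi+\eps\zeta))$ is smooth near $(1,0)$. Hence
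\[
E(u_0)-E(\Phi)=\tfrac12\eps^2\big(\ell_1(\zeta_R)+\ell_2(\zeta_I)\big)+o(\eps^2)<0,
\]
and $\Lambda(0)>0$ for small $\eps\neq0$. Since $u_0\to\Phi$ in $X$, this proves (U).
\end{proof}

\subsection{A degenerate second variation}

We call a curve $\Phi_s=\Phi e^{g_s}\in Y$, with $|s|$ small, \emph{admissible} if $g_0=0$, $g$ is real and smooth in $(s,x)$ on each edge, and each derivative $\partial_s^i\partial_x^jg$ is $O(1+x)$ uniformly in $s$. Then $|g_s|\le C|s|(1+x)$, so $\Phi_s$ decays exponentially. The maps $s\mapsto\Phi_s\in W^1$, $s\mapsto F(\Phi_s)\in L^2$ and $s\mapsto E(\Phi_s)$ are smooth. By the formulas for $\varphi$, any curve in $Y$ obtained by varying $\omega,x_1,\dots,x_N$ smoothly is admissible.

The scheme of the next proof follows Ohta \cite{Oh} and Maeda \cite{Mae}; see also \cite{GSS,CP}. It works for all our nonlinearities because the remainder is only tested against functions that decay almost as fast as $\Phi$.

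\begin{theorem}\label{deg}
Let $\Phi_s$ be an admissible curve with $\|\Phi_s\|=\|\Phi\|$ and $\psi=\partial_s\Phi_s|_{s=0}\neq0$. Let $\omega_s$ be smooth with $\omega_0=\omega$, and let $q\ge3$ be an integer. Assume that
\begin{itemize}
\item[$1)$] $\ell_1\ge0$ on $\Phi^\perp$, with null space $\R\psi$;
\item[$2)$] $R_s:=S'_{\omega_s}(\Phi_s)$ is $O(|s|^{q-1})$ in $Y'$;
\item[$3)$] $V(s):=E(\Phi_s)-E(\Phi)=c_0s^q+O(|s|^{q+1})$ with $c_0\ne0$.
\end{itemize}
If $q$ is even and $c_0>0$, then {\rm(S)} holds. Otherwise {\rm(U)} holds. If all $\Phi_s$ are invariant under a group of permutations of the edges, then for {\rm(U)} it suffices to assume $1)$ on invariant functions.
\end{theorem}

\begin{proof}
Let $\|u\|=\|\Phi\|$ with $d(u)$ small, and put $\theta=\arg(u,\Phi)$. Define $s$ by $(\Phi_s,\psi)=\operatorname{Re}(e^{-i\theta}u,\psi)$, which is possible since $\psi\neq0$. Then $u=e^{i\theta}(\Phi_s+w)$ with $w_R\perp\psi$ and $w_I\perp\Phi$, and $|s|+\|w\|_{H^1}$ is comparable to $d(u)$. Lemma \ref{lower} and $2)$ give
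\begin{equation}\label{Vbound}
E(u)-E(\Phi)\ge V(s)+c\|w\|_{H^1}^2-C|s|^{2q-2}.
\end{equation}
Since $2q-2>q$, Lemma \ref{lyap} gives (S) when $q$ is even and $c_0>0$.

In the other cases we may assume $c_0<0$, after replacing $s$ by $-s$ if necessary. Take $u_0=\Phi_{s_0}$ with small $s_0>0$, so that $E(u_0)-E(\Phi)=V(s_0)<0$. Fix a small $\eps_0$, independent of $s_0$. While $|s|+\|w\|_{H^1}\le\eps_0$, \eqref{Vbound} and the continuity of $s(t)$ imply
\begin{equation}\label{trap}
s\ge cs_0,\qquad\|w\|_{H^1}\le Cs^{q/2}.
\end{equation}
The functions $\theta(t)$ and $s(t)$ are $C^1$ by (A). Put $\psi_s=\partial_s\Phi_s$ and $\vartheta=\dot\theta-\omega_s$. Define $L_{1,s},L_{2,s}$ and $\NN$ with $\Phi_s,\omega_s$ in place of $\Phi,\omega$. Then
\[
\dot w_R+\dot s\psi_s=L_{2,s}w_I-\NN_I+\vartheta w_I,\qquad
-\dot w_I=R_s+L_{1,s}w_R-\NN_R+\vartheta(\Phi_s+w_R).
\]
Take $\nu=1-1/q$. For $\zeta\in\{\Phi,\psi,\psi_s\}$ and small $s$ we have $|\zeta|\Phi_s^{-\nu}\le Ce^{-cx}$. By \eqref{rem} and H\"older's inequality, $\int|\NN\zeta|\le C\|w\|^{2-1/q}$. Testing the second equation with $\Phi$ and the first with $\psi$, we find
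\[
\vartheta=O(\|w\|_{H^1}+s^{q-1}),\qquad\dot s=O(\|w\|_{H^1}).
\]

Now let $P=(w_I,\psi_s)$. Since the mass of $\Phi_s$ is constant, $(\Phi_s,\psi_s)=0$ and $\langle R_s,\psi_s\rangle=V'(s)$. Hence
\[
\dot P=-V'(s)-\langle L_{1,s}\psi_s,w_R\rangle+(\NN_R,\psi_s)-\vartheta(w_R,\psi_s)+\dot s\,(w_I,\partial_s\psi_s).
\]
Here $L_{1,s}\psi_s=\partial_sR_s-(\partial_s\omega_s)\Phi_s$. By smoothness $\partial_sR_s=O(s^{q-2})$ in $Y'$, and $(\Phi_s,w_R)=-\frac12\|w\|^2$. With \eqref{trap} we obtain
\[
\dot P=-V'(s)+O\big(s^{q-2}\|w\|_{H^1}+\|w\|_{H^1}^{2-1/q}\big)=q|c_0|s^{q-1}+O(s^{q-1/2})\ge cs_0^{q-1}.
\]
Since $P$ is bounded, the solution reaches $s+\|w\|_{H^1}=\eps_0$ in finite time. By \eqref{trap}, its $L^2$ distance to the orbit is then $\|\Phi_s-\Phi+w\|\ge c\eps_0$. This proves (U).

In the symmetric case the solution stays invariant by uniqueness, and the proof of Lemma \ref{lower} applies within invariant functions.
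\end{proof}

\begin{proposition}\label{VK}
Let $\Phi^s$ be an admissible curve of profiles with frequencies $\omega+s$. Let its mass $M(s)$ be analytic and nonconstant. Assume that $n(L_1)=1$ and $\ker L_1=\{0\}$. Then {\rm(S)} holds if $M$ is strictly increasing near $s=0$, and {\rm(U)} holds otherwise.
\end{proposition}

\begin{proof}
Write $M(s)-M(0)=bs^l+O(s^{l+1})$ with $b\ne0$. The function $\phi=\partial_s\Phi^s|_{s=0}$ satisfies $L_1\phi=-\Phi$ and $2(\phi,\Phi)=M'(0)$. For $l=1$, apply Lemma \ref{algebra} and Theorem \ref{nondeg}.

For $l\ge2$ take $\Phi_s=\sqrt{M(0)/M(s)}\,\Phi^s$ and $\omega_s=\omega+s$. Then $\psi=\phi$, condition $1)$ holds by Lemma \ref{algebra}, and $R_s=O(s^l)$. Since $\Phi^s$ is a critical point of $S_{\omega_s}$,
\[
E(\Phi_s)=\big[S_{\omega_s}(\Phi^s)-\tfrac12\omega_sM(0)\big]+O(s^{2l}).
\]
The bracket has derivative $\frac12(M(s)-M(0))$. So Theorem \ref{deg} applies with $q=l+1$ and $c_0=b/(2l+2)$.
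\end{proof}

\begin{proposition}\label{cubic}
Let $N\ge3$ and $x_1=\dots=x_N\ge0$. Assume that $n(L_1)=1$, that $\ker L_1=\{(c_j\Phi_j'):\sum c_j=0\}$, and that $L_1\phi=-\Phi$ with $(\phi,\Phi)>0$. Then {\rm(U)} holds.
\end{proposition}

\begin{proof}
Restrict to functions invariant under permutations of the last $N-1$ edges. By Lemma \ref{algebra}, condition $1)$ holds there with $\psi=((N-1)\Phi_1',-\Phi_1',\dots,-\Phi_1')$. Let $\Phi_s=c(s)\Phi e^{s\psi/\Phi}$ have the mass of $\Phi$, and let $\omega_s=\omega$. This curve is admissible, and $c'(0)=0$. Since $L_1\psi=0$, we have $R_s=O(s^2)$, $V'(0)=V''(0)=0$, and
\[
V'''(0)=-\int_\G F''(\Phi)\psi^3=N(N-1)(N-2)\int_0^\infty F''(\Phi_1)|\Phi_1'|^3>0 .
\]
Theorem \ref{deg} applies with $q=3$.
\end{proof}

For half-solitons, the role of the cubic term was discovered in \cite{KP1}.

\section{Stability theory for the $\delta$- and $\delta'$-interactions}

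\subsection{The $\delta$-interaction}

Let $\D_0$ be the space of functions in $\D$ that vanish at the vertex. It has codimension one, and on it $\ell_1$ is a sum of forms on the separate edges.

By \eqref{jacobi}, the form on a tail is positive. The form on a half-soliton is nonnegative: use \eqref{jacobi} for functions supported away from the vertex, and density. The form on a bump takes negative values. Indeed, it vanishes on $\Phi_j'\mathbf 1_{\{x>|x_j|\}}$. If the form were nonnegative, this function would solve the linear equation on the whole edge. That is impossible, because $\varphi''(0)\ne0$ and so the function is not $C^1$.

\begin{proof}[Proof of Theorem \ref{main_delta}]
If $N=2$ and $\alpha=0$, the profile is a soliton on the line. Translations and small Galilean boosts give (U). We exclude this case from now on.

\emph{Profiles with a bump.} We show that $n(L_1)\ge2$, so that (U) follows from Lemma \ref{algebra} and Theorem \ref{nondeg}. If $\alpha\ge0$, then \eqref{delta_prof} forces at least two bumps. They give two negative directions with disjoint supports. If $\alpha<0$, consider $v=(\Phi_j'/\Phi_j'(0))_{j}\in\D$. It is $\ell_1$-orthogonal to $\D_0$, which contains a negative direction. Since $-\varphi''/\varphi'=T-T'/T$, \eqref{delta_prof} gives
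\[
\ell_1(v)=\alpha+\sum_j\Big(T-\frac{T'}{T}\Big)(x_j)=\alpha\,\frac{T'(a)}{T(a)^2}<0 .
\]

\emph{The $N$-tail profile} ($\alpha<0$). The form $\ell_1$ is positive on $\D_0\setminus\{0\}$, and $\ell_1(\Phi)<0$. So $n(L_1)=1$ and $\ker L_1=\{0\}$. Proposition \ref{VK} and Lemma \ref{slope} give the assertion, including (U) at $\omega=\omega_1$.

\emph{Half-solitons} ($\alpha=0$, $N\ge3$). Here $\ell_1\ge0$ on $\D_0$, so $n(L_1)=1$. On each edge the $L^2$ solutions of the linear equation are the multiples of $\varphi'$. The vertex condition then gives $\ker L_1=\{(c_j\varphi'):\sum c_j=0\}$. The mass is proportional to $\omega^{1/m-1/2}$, or to $e^\omega$ if $m=0$. Take $\phi=\partial_\omega\Phi$. For $m<2$ apply Proposition \ref{cubic}. For $m>2$ apply Lemma \ref{algebra}$(iii)$ and Theorem \ref{nondeg}.

For $m=2$, the dilations $\sqrt c\,\Phi(cx)$ have the mass and energy of $\Phi$, so $\Phi$ is not a strict local minimizer. The pseudo-conformal solutions
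\[
(1-bt)^{-1/2}\exp\Big(i\,\frac{\omega t-bx^2/4}{1-bt}\Big)\Phi\Big(\frac{x}{1-bt}\Big),\qquad b\downarrow0,
\]
evaluated at $t=1/(2b)$, complete the proof of (U).
\end{proof}

\subsection{The $\delta'$-interaction}

We begin with the curve $\Theta_r$. Primes on functions of $r$ denote $d/dr$, and $h$ now stands for the value \eqref{r}. Put
\[
\xi_\pm=\frac1{y_\pm},\qquad\sigma=\xi_++\xi_-,\qquad\pi_j=\frac{(1+y_j)^{-1/2}}{\kappa},\qquad\beta=\sum_j\frac{\pi_j}{y_j}.
\]
Thus $\xi_+>m$ and $\xi_-<-1$. The number $\beta$ is the mean of a distribution on the two points $\xi_\pm$, whose variance is $\Delta=(\xi_+-\beta)(\beta-\xi_-)$. Let $\Pi(\xi)=\xi(\xi+1)(\xi-m)$. Differentiating \eqref{r}, we get
\begin{equation}\label{odes}
y_\pm'=\frac{(1+y_\pm)(1-my_\pm)}{2y_\pm},\qquad\xi_\pm'=-\frac{\Pi(\xi_\pm)}2,\qquad\frac{\kappa'}{\kappa}=\frac{m-\beta}4,
\end{equation}
and $\pi_j'=\frac14\pi_j(\beta-1/y_j)$. Interpolation at $\xi_+,\xi_-,\beta$ shows that the mean of $\Pi$ is $\Pi(\beta)+\Delta(\sigma+\beta+1-m)$. Therefore
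\begin{equation}\label{beta}
\beta'=\tfrac12\beta(1+\beta)(m-\beta)-\tfrac14\Delta\,(2\sigma+2\beta+3-2m).
\end{equation}

For $m>0$, \eqref{mass} shows that $M(r)=\|\Theta_r\|^2$ is a constant multiple of $\kappa^{2/m-1}\I$, where $\I=\sum_jJ(y_j)$. Since $\I'=-\frac12h\kappa\beta$,
\begin{equation}\label{Mprime}
\frac{M'}{M}=\frac{(2-m)(m-\beta)}{4m}-\frac{h\kappa\beta}{2\I}.
\end{equation}
Where $\beta<m$, we write this as
\begin{equation}\label{Q}
\frac{M'}{M}=\frac{m-\beta}{4\I}\,Q,\qquad Q=\frac{2-m}{m}\,\I-\frac{2h\kappa\beta}{m-\beta}.
\end{equation}
Using $h'=-\frac12(1+m)h$, and then \eqref{beta}, we find
\begin{align}
\frac{Q'}{h\kappa}&=-\frac\beta m+\frac{(1+m)\beta}{m-\beta}-\frac{2m\beta'}{(m-\beta)^2}\label{Q1}\\
&=\frac{m}{2(m-\beta)^2}\Big[\Delta(2\sigma+2\beta+3-2m)-2\beta^2(m-\beta)(1-m^{-2})\Big].\label{Q2}
\end{align}

The maximum of $h(y)$ at $y=0$ is nondegenerate. So $y_\pm(r)=y(\pm\sqrt r)$ for a function $y(z)$ that is analytic near $0$. By \eqref{odes} it solves $y\,y_z=z(1+y)(1-my)$, whence
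\begin{equation}\label{series}
y(z)=z+\frac{1-m}{3}z^2+\Big(\frac{(1-m)^2}{36}-\frac m4\Big)z^3-\Big(\frac{(1-m)^3}{270}+\frac{m(1-m)}{10}\Big)z^4+O(z^5).
\end{equation}
In particular $\sigma(0+)=\frac23(m-1)$, and $\beta(0+)=+\infty$ if $N\ge3$. If $N=2$, then $\kappa$, $\beta$ and $M$ are analytic in $r$ at $0$, and
\[
\frac\kappa2=1+\frac{4m+5}{24}\,r+\frac{437+768m+312m^2-32m^3}{17280}\,r^2+O(r^3).
\]
Since $\beta=m-4\kappa'/\kappa$, this gives for $N=2$
\begin{equation}\label{beta2}
\beta=\frac{2m-5}{6}-\frac{Z(m)}{1080}\,r+O(r^2),\qquad Z(m)=31+84m+36m^2-16m^3 .
\end{equation}
For every $N$, as $r\to\infty$ we have $y_-\to-1$, $\kappa\to\infty$ and $\beta\to-1$.

\begin{proposition}\label{index}
Let $\Phi$ be a positive profile for $(\delta')$.
\begin{itemize}
\item[$(i)$] If all $y_j>0$, then $n(L_1)=1$ and $\ker L_1=\{0\}$.
\item[$(ii)$] If all $y_j=0$, then $n(L_1)=1$ and $\ker L_1=\{(c_j\Phi_j'):\sum c_j=0\}$.
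\item[$(iii)$] If at least two $y_j$ are negative, then $n(L_1)\ge2$.
\item[$(iv)$] For $\Phi=\Theta_r$, the pair $(n(L_1),\dim\ker L_1)$ equals $(1,0)$, $(1,1)$ or $(2,0)$ according as $\beta<m$, $\beta=m$ or $\beta>m$.
\end{itemize}
\end{proposition}

\begin{proof}
Each $v\in\D$ is the sum of $(v_j(0)\Phi_j'/\Phi_j'(0))_j$ and a function vanishing at the vertex. This splitting is $\ell_1$-orthogonal. By \eqref{jacobi}, $\ell_1$ is positive on the second summand. On the first it is given by the matrix
\[
\mathsf A=\diag(\mu_j)-|\lambda|^{-1}\mathbf 1\mathbf 1^{\top}
\]
acting on the vertex values. So $n(L_1)=n(\mathsf A)$, and the kernels correspond. Since $\mu_j$ has the sign of $y_j$ and $n(L_1)\ge1$, we get $(i)$--$(iii)$.

In case $(iv)$, $\mathsf A$ is positive on the subspace $\{c:c_1=0,\ \sum c_j=0\}$ of dimension $N-2$, and it has a negative eigenvalue. By \eqref{mu},
\[
\sum_j\frac1{\mu_j}=\frac{|\lambda|(1+\beta)}{1+m},\qquad
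\det\mathsf A=\Big(1-\frac1{|\lambda|}\sum_j\frac1{\mu_j}\Big)\prod_j\mu_j=\frac{m-\beta}{1+m}\prod_j\mu_j .
\]
The product is negative, so the remaining eigenvalue has the sign of $m-\beta$.
\end{proof}

\begin{proposition}\label{turn}
Let $0\le m\le2$. Put $\Omega=M$ if $m>0$, and $\Omega=\kappa$ if $m=0$. For $N=2$ we have $\Omega'>0$ on $(0,\infty)$. For $N\ge3$, $\Omega'$ has exactly one zero $r_N$, and $\Omega''(r_N)>0$. Moreover, $\beta<m$ wherever $\Omega'>0$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{sigma}
2\sigma+3-2m>0\qquad\text{for all }r>0 .
\end{equation}
At $r=0+$ the left side equals $(5-2m)/3>0$. Suppose that it has a first zero. There $\xi_++\xi_-=m-\frac32$. Since $\xi_+>m$, it follows that $|\xi_-|>\frac32$. By \eqref{odes},
\[
2\sigma'=-\Pi(\xi_+)-\Pi(\xi_-)=\big(\tfrac52-m\big)\xi_+|\xi_-|+\tfrac32\big(m-\tfrac32\big)\big(m-\tfrac12\big)>\tfrac32\big(\tfrac m2+\tfrac34\big)>0 .
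\]
This is impossible at a first zero, so \eqref{sigma} holds.

Next, $\Omega''>0$ at every zero of $\Omega'$. For $m=0$ such a point has $\beta=0$, and $\beta'<0$ by \eqref{beta} and \eqref{sigma}. Let $0<m\le2$. By \eqref{Mprime}, $M'>0$ if $\beta<0$, and $M'<0$ if $\beta\ge m$. So at a zero of $M'$ we have $0\le\beta<m$ and $Q=0$. There $\Delta>(m-\beta)(1+\beta)$, and the bracket in \eqref{Q2} exceeds
\[
(m-\beta)\big[2\beta(1+\beta)-2\beta^2\big]\ge0 .
\]
Thus $Q'>0$ and $M''>0$.

It follows that $\Omega'$ has at most one zero, where it changes from negative to positive. By the limits of $\beta$ found above, $\Omega'$ is positive for large $r$. For small $r$ it is negative if $N\ge3$ and positive if $N=2$. The last assertion follows from \eqref{odes} and \eqref{Mprime}.
\end{proof}

\begin{proposition}\label{pitch}
The function $\Gamma$ has exactly one positive zero $m_*$, and $\frac{13}6<m_*<\frac94$. Let $N=2$ and $m>0$. Then $M(r)-M(0)=br^l+O(r^{l+1})$ with $b\ne0$, where $l=1$ for $m\ne m_*$ and $l=2$ for $m=m_*$. One has $b>0$ if and only if $m\le m_*$.
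\end{proposition}

\begin{proof}
Clearly $\Gamma>0$ on $(0,2]$. Since $(1-v^m)/m=\int_v^1\tau^{m-1}d\tau$ decreases in $m$, the integral $J(0)$ increases in $m$. So $\Gamma$ is strictly decreasing on $[2,\infty)$. The bounds on $J(0)$ give $\Gamma(\frac{13}6)>\frac{11}{18}$ and $\Gamma(\frac94)<\frac94-\frac72\sqrt{9/13}<0$.

At $r=0$ we have $h=1$, $\kappa=2$, $\I=2J(0)$ and $m-\beta=(4m+5)/6$. Hence
\[
Q(0)=\frac{2\Gamma(m)}{m(4m+5)},
\]
which settles the case $m\ne m_*$ by \eqref{Q}. Let $m=m_*$, so that $\beta(0)<0$. On $[\frac{13}6,\frac94]$ the polynomial $Z$ is increasing, and $Z(\frac{13}6)>216$. By \eqref{Q1} and \eqref{beta2}, at $r=0$,
\[
\frac{(m-\beta)^2Q'}{h\kappa}>\frac{mZ(m)-15(1+m)(5-2m)(4m+5)}{540}>\frac{\frac{13}6\cdot216-15\cdot\frac{13}4\cdot\frac23\cdot14}{540}=\frac{13}{540}.
\]
So $M'(0)=0$ and $M''(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_sym}]
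Let $y$ be the common value of the $y_j$. If $y>0$, then (S) follows from Propositions \ref{index}$(i)$ and \ref{VK} and Lemma \ref{slope}. If $y<0$, then $n(L_1)\ge2$, and (U) follows from Theorem \ref{nondeg}.

Let $y=0$, and let $\phi=\partial_\omega\Phi$ be the derivative along the symmetric profiles. Then $L_1\phi=-\Phi$, and $D:=2(\phi,\Phi)>0$ by Lemma \ref{slope}. For $N\ge3$, Propositions \ref{index}$(ii)$ and \ref{cubic} give (U). It remains to treat $N=2$.

\emph{Powers.} Let $\Psi_z$ be the profile with $y_1=y(-z)$ and $y_2=y(z)$, where $y(z)$ is given by \eqref{series}. Its mass is $M(z^2)$. Its frequency is $\omega(z^2)=\omega_c+\varkappa z^2+O(z^4)$, with $\varkappa>0$. The vector $\psi=\partial_z\Psi_z|_{z=0}$ spans $\ker L_1$. So condition $1)$ of Theorem \ref{deg} holds by Lemma \ref{algebra}.

Consider $\Psi_{z,\eps}=\Psi_ze^{\eps\phi/\Phi}$. The implicit function theorem gives a smooth $\eps(z)$ such that $\Phi_z=\Psi_{z,\eps(z)}$ has mass $M(0)$. With $b$ and $l$ from Proposition \ref{pitch},
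\[
\eps(z)=-\frac bD\,z^{2l}+O(z^{2l+1}).
\]
The curve $\Phi_z$ is admissible and has tangent $\psi$.

The smooth map $(z,\eps)\mapsto S'_{\omega(z^2)+\eps}(\Psi_{z,\eps})\in Y'$ vanishes for $\eps=0$. Its $\eps$-derivative at $(0,0)$ is $L_1\phi+\Phi=0$. So the map is $O(|\eps|(|z|+|\eps|))$. With the frequency $\omega(z^2)+\eps(z)$ we therefore have $R_z=O(z^{2l+1})$.

Since $\ell_1(\phi)=-D/2$, we also have
\[
E(\Phi_z)=\big[S_{\omega(z^2)}(\Psi_z)-\tfrac12\omega(z^2)M(0)\big]-\tfrac14D\,\eps(z)^2+O(z^{4l+1}).
\]
The $z$-derivative of the bracket is $\frac12(M(z^2)-M(0))\,\partial_z[\omega(z^2)]$. Hence
\[
V(z)=\frac{b\varkappa}{2l+2}\,z^{2l+2}-\frac{b^2}{4D}\,z^{4l}+O(z^{2l+3}).
\]

For $l=2$ the leading coefficient is $b\varkappa/6$. For $l=1$ it is $b(\varkappa D-b)/(4D)$, and we claim that $\varkappa D>b$. Indeed, $b$ and $\varkappa D$ are the derivatives at $r=0$ of the masses of $\Theta_r$ and of the symmetric profile with the same frequency $\omega(r)$. By \eqref{mass}, these masses are one and the same positive factor times $\I$ and $2J(4\kappa^{-2}-1)$, respectively. The last two functions agree at $r=0$. Their derivatives there are $-\beta$ and $m-\beta$, which proves the claim.

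Thus Theorem \ref{deg} applies with $q=2l+2$, and $c_0$ has the sign of $b$. By Proposition \ref{pitch}, we obtain (S) for $p\le p_*$ and (U) for $p>p_*$.

\emph{The logarithm.} Here $\lambda=-2$. Setting $u(x)=u_1(x)$ and $u(-x)=-u_2(x)$ for $x>0$ turns the problem into the attractive $\delta'$-interaction of strength $\gamma=2$ on the line. Ardila \cite{Ard2} proved that for $0<\gamma\le2$ the odd profile is, up to phase, the only minimizer of $S_\omega$ on the Nehari manifold, and that it is orbitally stable in $X$. For $u\ne0$, the ray through $u$ meets this manifold at a point with action $\frac12\|u\|^2\exp(2S_\omega(u)/\|u\|^2-1)$. At fixed mass this is a strictly increasing function of $E(u)$. So $\Phi$ is also a strict minimizer at fixed mass, and (S) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_asym}]
Part $(i)$ follows from Proposition \ref{index}$(iii)$, Lemma \ref{algebra} and Theorem \ref{nondeg}. In the same way, $\Theta_r$ has property (U) whenever $\beta>m$.

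\emph{Powers.} By \eqref{odes}, $\omega'(r)$ has the sign of $m-\beta$. If $\beta=m$, then $\partial_r\Theta_r\in\ker L_1$. It is not orthogonal to $\Theta_r$, because $M'<0$ by \eqref{Mprime}. Lemma \ref{algebra}$(ii)$ and Theorem \ref{nondeg} give (U).

If $\beta<m$, then $\omega$ is a local analytic parameter with the same orientation as $r$. The analytic function $M$ is not constant. Indeed, as $r\to\infty$ it tends to $0$ or $\infty$ if $m\ne2$, and it is eventually increasing if $m=2$. Propositions \ref{index}$(iv)$ and \ref{VK} now give the criterion in $(iii)$ for every $p>1$. For $p\le5$, Proposition \ref{turn} turns this criterion into $(ii)$.

\emph{The logarithm.} By Proposition \ref{turn}, $\beta>0$ for $r<r_N$, which gives (U). For $r>r_N$ we have $\beta<0$. Since $L_1(\Phi/2)=-\Phi$, Lemma \ref{algebra}$(iii)$ and Theorem \ref{nondeg} then give (S).

Finally let $N\ge3$, $r=r_N$ and $\lambda=-\kappa(r_N)$. Let $\Phi_s=\Theta_{r_N+s}$, with the frequency $\omega_s$ chosen so that the mass is constant. This is a profile for the parameter $\lambda_s=-\kappa(r_N+s)$. For the equation with parameter $\lambda$ we therefore have
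\[
R_s=(\lambda^{-1}-\lambda_s^{-1})\,\chi(\Phi_s)\,\chi .
\]
By Proposition \ref{turn}, the first factor vanishes at $s=0$ to order exactly two. Differentiation gives $L_1\psi+(\partial_s\omega_s|_{s=0})\Phi=0$. Since $\psi\perp\Phi$ and $L_1\Phi=-2\Phi$, it follows that $L_1\psi=0$. Also $\psi\ne0$, because $\partial_sx_j\neq0$. So $\psi$ spans $\ker L_1$, and condition $1)$ holds by Lemma \ref{algebra}.

The vertex values of $\psi$ form a nonzero vector in $\ker\mathsf A$, and all $\mu_j\ne0$. Hence $\chi(\psi)\ne0$. Thus $V'(s)=\langle R_s,\partial_s\Phi_s\rangle$ vanishes to order exactly two. Theorem \ref{deg} with $q=3$ gives (U).
\end{proof}

\begin{remark}
For $p>5$, the criterion of Theorem \ref{main_asym}$(iii)$ is explicit by \eqref{odes} and \eqref{Mprime}, but we have not counted the intervals of $r$ on which it holds. For $(\delta')$ we do not treat $\lambda>0$, nor profiles that are not positive up to a phase. There $L_2$ need not be nonnegative, and Section 3 does not apply.
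\end{remark}

\section{The logarithmic equation in the weighted space}

The stability assertions of \cite[Theorems 1.3 and 1.4]{AG} are formulated in $W^1$. They hold in the energy space, by Theorems \ref{main_delta} and \ref{main_sym}. They cannot hold in the norm of $W^1$, because a small Gaussian can travel away from the vertex. The proof is a superposition argument of the kind used by Ferriere \cite{Fer}.

\begin{proposition}
For the logarithmic nonlinearity, no positive standing wave is orbitally stable with respect to the norm of $W^1$.
\end{proposition}

\begin{proof}
Fix $\eps>0$, let $R$ be large, and put $\omega_R=\log(\eps/R)^2-1$. The function
\[
g(t,x)=\frac\eps R\,e^{i(Rx-R^2t+\omega_Rt)}e^{-(x-R-2Rt)^2/2}
\]
solves the equation on the line. Let $\varrho$ be a smooth cutoff, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $U=e^{i\omega t}\Phi+(\varrho g,0,\dots,0)$. Then $\|U(0)-\Phi\|_{W^1}\le C\eps$, uniformly in $R$.

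The map $(z,z')\mapsto F(z+z')-F(z)-F(z')$ is homogeneous of degree one and bounded by $C|zz'|^{1/2}$. Hence $U$ solves \eqref{NLS} for $t\ge0$ up to an error of size $O(e^{-cR^2})$ in $L^2$. Let $u$ be the solution with $u(0)=U(0)$. The inequality of Cazenave and Haraux \cite{CH},
\[
\big|\operatorname{Im}\big[(F(z)-F(z'))(\bar z-\bar z')\big]\big|\le C|z-z'|^2,
\]
and Gronwall's lemma give $\|u(t)-U(t)\|\le C_\eps e^{-cR^2}$ at $t=1/\eps$.

At that time $g$ is centred at $R(1+2/\eps)$. On the unit interval around this point, the $L^2$ norm of $xg$ is at least $1$. The norms of $x\Phi$ and $x(u-U)$ on that interval tend to $0$ as $R\to\infty$. So $\inf_\theta\|u(1/\eps)-e^{i\theta}\Phi\|_{W^1}\ge\frac12$ for large $R$. Since $\eps$ was arbitrary, the wave is not stable in $W^1$.
\end{proof}

\end{document}
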